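\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Un}{\mathbf{Un}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Wo}{\mathbf{W}}
\newcommand{\Sh}{\mathbf{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PEnd}{\mathrm{ParEnd}}
\newcommand{\SPEnd}{\mathrm{SParEnd}}

\title{A short proof that the wobbly and shaky loci agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

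\begin{abstract}
Consider parabolic bundles on a smooth complex projective curve of genus at
least two. A theorem of Pe\'on-Nieto, conjectured by Donagi--Pantev, states
that a stable bundle is (strongly) wobbly exactly when it is (strongly) shaky.
We deduce this from the continuity of scaling the Higgs field and the
properness of the Hitchin map, using only point-set topology. The proof does
not need the moduli spaces to be smooth, and so applies to all parabolic
weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\geq 2$, with canonical
bundle $K$. Write $\N$ and $\M$ for the moduli spaces of semistable bundles
and Higgs bundles on $X$ with given invariants, possibly with a parabolic
structure. Forgetting the Higgs field gives a rational map
$r:\M\dashrightarrow\N$, defined off the locus $\Un$ where the underlying
bundle is unstable. A stable bundle is \emph{wobbly} if it carries a non-zero
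nilpotent Higgs field. It is \emph{shaky} if, once $r$ has been resolved, it
is the image of a point lying over $\Un$.

Bundles without such a field are the very stable bundles of Drinfeld and
Laumon \cite{L}. Shaky bundles come from the approach of Donagi and Pantev to
geometric Langlands, where they are the expected singularities of Hecke
eigensheaves. These authors conjectured that the two loci agree
\cite[\S6.1]{DP1}, and verified it in rank two on the projective line with
five marked points \cite[\S5.4]{DP2}. For vector bundles, they trace the
shakiness of wobbly bundles back to \cite{L,BNR}.

Pe\'on-Nieto proved the conjecture for parabolic bundles with generic weights
\cite[Theorem 4.4]{PN}. In that proof, one inclusion goes through a parabolic
version of the criterion of \cite{PP}, by which a stable bundle is very stable
if and only if its Higgs fields form a closed subset of $\M$. This version is
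derived from a finiteness theorem for homogeneous maps \cite{Z}, the
description of the parabolic Hitchin image \cite{BK}, and a dimension count on
nilpotent orbits. For the other inclusion, a curve in $\M$ is swept out by the
$\CC^\times$-action, the resulting rational map from a surface is resolved,
and its exceptional curves are studied using Laumon's results on the very
stable locus. Shorter proofs of the criterion of \cite{PP} are given in
\cite{Z}, \cite[Proposition 2.14]{HH} and \cite{FZ}. That criterion concerns
one bundle at a time, whereas shakiness involves limits along which the bundle
moves.

We argue directly, and use none of these intermediate results. Suppose that
$(\Ee_k,\varphi_k)$ tends to a point of $\Un$ while $\Ee_k$ tends to a stable
bundle $\Ee$. The segment from $(\Ee_k,0)$ to $(\Ee_k,\varphi_k)$ has to cross
the boundary of a small neighbourhood of $(\Ee,0)$, and the crossing points
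accumulate at a non-zero nilpotent Higgs field on $\Ee$. The idea of scaling a
degenerating family is taken from \cite{PP,PN}. Following crossing points is
the classical way to produce broken trajectories in Morse theory (see
\cite[Chapter 3]{AD}). Our contribution is to observe that this device alone
settles the question.

\subsection*{Structure of the paper and summary of results}
Section \ref{sec:prel} recalls the moduli space $\M$ of parabolic Higgs
bundles and its closed subvarieties $\M_{st}\subset\M_{nilp}$, where the field
is strongly parabolic, respectively has nilpotent residues. It also defines
the wobbly locus $\Wo$ and the strongly wobbly locus $\Wo_{st}$. In Section
\ref{sec:main} we define the shaky loci $\Sh$, $\Sh_{nilp}$, $\Sh_{st}$ of
these three spaces and prove:

\begin{theorem*}[Theorem \ref{thm:main}]
For all weights, and whichever resolutions are chosen,
\[
\Wo=\Sh_{nilp}=\Sh\qquad\text{and}\qquad\Wo_{st}=\Sh_{st}.
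\]
\end{theorem*}

The three equalities are cases of one statement about closed
$\CC^\times$-invariant subvarieties of $\M$. Singular moduli spaces, left
aside in \cite[Remark 4.5]{PN}, are included. Section \ref{sec:classical}
records the non-parabolic case. It ends with an example, not used in the
proof, that settles an ambiguity in the definition of $\Sh_{st}$.

\section{Parabolic Higgs bundles and their moduli}\label{sec:prel}

\subsection{The moduli spaces}
Let $D\subset X$ be a reduced divisor, possibly zero. Fix a rank $n$, a
degree, a flag type $\Pp$ along $D$ and weights $\alpha$, which as usual may
be taken rational \cite[\S2]{MS}. A parabolic bundle $\Ee$ is a vector bundle
$E$ with a weighted flag of this type in $E_x$ for each $x\in D$. Let
$\PEnd(\Ee)$ be the sheaf of endomorphisms preserving the flags, and
$\SPEnd(\Ee)$ the subsheaf of those acting by zero on their graded pieces. A
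Higgs field on $\Ee$ is a section $\varphi$ of $\PEnd(\Ee)\otimes K(D)$. It is
strongly parabolic if it lies in $\SPEnd(\Ee)\otimes K(D)$.

S-equivalence classes of semistable parabolic bundles form a projective
variety $\N=\N(\Pp,\alpha)$ \cite[Theorem 4.1]{MS}. Those of semistable pairs
$(\Ee,\varphi)$ form a quasi-projective variety $\M=\M(\Pp,\alpha)$, which is
a good quotient of a scheme $R$ carrying a family of such pairs
\cite[Theorem 4.6]{Y} (see \cite{Ni} for $D=0$). Strongly parabolic fields and
fields with nilpotent residues define closed subvarieties
$\M_{st}\subset\M_{nilp}\subset\M$.

Varieties may be reducible. Limits, neighbourhoods and compactness refer to
the classical topology on complex points, which is locally compact and
metrisable. A Zariski dense open subset is also dense in this topology.

\subsection{The $\CC^\times$-action}
Let $\M^0\subset\M$ be the Zariski open set where $\Ee$ is semistable, and put
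$\Un=\M\setminus\M^0$. We have the forgetful morphism and the zero section
\[
r:\M^0\to\N,\quad(\Ee,\varphi)\mapsto\Ee,\qquad\qquad
z:\N\to\M^0,\quad\Ee\mapsto(\Ee,0).
\]
The rule $t\cdot(\Ee,\varphi)=(\Ee,t\varphi)$ defines morphisms
\begin{equation}\label{eq:scaling}
\CC^\times\times\M\to\M\qquad\text{and}\qquad\CC\times\M^0\to\M^0.
\end{equation}
The first one preserves $\Un$, $\M_{st}$ and $\M_{nilp}$. The second one
satisfies
\begin{equation}\label{eq:ids}
r(t\cdot v)=r(v),\qquad 0\cdot v=z(r(v)).
\end{equation}

These standard facts hold for all weights. Indeed, the Jordan--H\"older
factors of a semistable pair $(\Ee,\varphi)$ have the same parabolic slope, so
$\Ee$ is semistable if and only if the bundles underlying the factors are.
Hence the open set $R^0\subset R$ where $\Ee$ is semistable is a union of
fibres of $R\to\M$. Its image $\M^0$ is therefore open, and is a good quotient
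of $R^0$. The maps above are defined on families and respect isomorphisms, so
they descend to morphisms on the quotients.

\subsection{The Hitchin map}
The coefficients of the characteristic polynomial of $\varphi$ define a
morphism
\[
h=(h_1,\dots,h_n):\M\longrightarrow\bigoplus_{i=1}^nH^0(X,K^i(iD)),
\qquad h_i(t\cdot v)=t^ih_i(v).
\]
It is proper (\cite[Corollary 5.12]{Y}, and \cite{Ni} for $D=0$), and it
vanishes at $(\Ee,\varphi)$ exactly when $\varphi$ is nilpotent.

\subsection{Wobbly bundles}
From now on $Z\subset\M$ is a closed $\CC^\times$-invariant subvariety, and
$Z^0=Z\cap\M^0$.

\begin{definition}
Let $\Wo(Z)\subset\N$ be the set of stable $\Ee$ having a non-zero nilpotent
Higgs field $\varphi$ with $(\Ee,\varphi)\in Z$. The wobbly locus is
$\Wo=\Wo(\M)$, and the strongly wobbly locus is $\Wo_{st}=\Wo(\M_{st})$.
\end{definition}

A nilpotent field has nilpotent residues, so $\Wo(\M_{nilp})=\Wo$.

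If $\Ee$ is stable, then so is every pair $(\Ee,\varphi)$, and for stable
objects S-equivalence is isomorphism. Thus a stable $\Ee$ lies in $\Wo(Z)$ if
and only if there is a point $u$ with
\begin{equation}\label{eq:wobbly}
u\in Z^0,\qquad r(u)=\Ee,\qquad u\neq z(\Ee),\qquad h(u)=0.
\end{equation}

\section{Shaky bundles are wobbly, and conversely}\label{sec:main}

A \emph{resolution} of $r$ on $Z$ is a variety $\hat Z$ containing $Z^0$ as a
dense Zariski open subset, together with morphisms
\[
Z\xleftarrow{\ \pi\ }\hat Z\xrightarrow{\ \hat r\ }\N
\]
that extend the inclusion $Z^0\subset Z$ and the map $r|_{Z^0}$, such that
$\pi$ is proper and $\pi^{-1}(Z^0)=Z^0$. Its exceptional locus is
$\Ex=\pi^{-1}(Z\cap\Un)=\hat Z\setminus Z^0$.

The closure of the graph of $r|_{Z^0}$ in $Z\times\N$ is always a resolution.
The resolutions of \cite[\S4]{PN} are also of this kind. There,
$\hat\M\to\M$ is a sequence of blowups over $\Un$ with exceptional divisor
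$\Ex$. The induced sequences of blowups of $Z=\M_{nilp}$ and $Z=\M_{st}$ are
the strict transforms \cite[Corollary II.7.15]{Ha}, that is, the closures of
$Z^0$ in $\hat\M$.

\begin{definition}
Given a resolution of $r$ on $Z$, let $\Sh(Z)$ be the set of stable bundles in
$\hat r(\Ex)$. The shaky, nilpotently shaky and strongly shaky loci are
$\Sh=\Sh(\M)$, $\Sh_{nilp}=\Sh(\M_{nilp})$ and $\Sh_{st}=\Sh(\M_{st})$.
\end{definition}

For generic weights every point of $\N$ is stable, and then
$\Sh(Z)=\hat r(\Ex)$.

\begin{theorem}\label{thm:main}
For every closed $\CC^\times$-invariant subvariety $Z\subset\M$ and every
resolution of $r$ on $Z$, we have $\Wo(Z)=\Sh(Z)$. In particular,
$\Wo=\Sh_{nilp}=\Sh$ and $\Wo_{st}=\Sh_{st}$.
\end{theorem}

\begin{proof}
Let $\Ee\in\Sh(Z)$, say $\Ee=\hat r(p)$ with $v:=\pi(p)\in\Un$. Choose points
$v_k\in Z^0$ converging to $p$ in $\hat Z$. Then $v_k\to v$ in $\M$ and
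$r(v_k)\to\Ee$ in $\N$.

Take a compact neighbourhood $B\subset\M^0$ of $z(\Ee)$. For large $k$, the
point $0\cdot v_k=z(r(v_k))$ is interior to $B$, while $v_k\notin B$ because
$v\notin B$. The path $[0,1]\to\M^0$, $t\mapsto t\cdot v_k$, therefore meets
the boundary of $B$:
\[
t_k\cdot v_k\in Z\cap\partial B\qquad\text{for some }t_k\in(0,1).
\]
Passing to a subsequence, we may assume that $t_k\to t\in[0,1]$ and
$t_k\cdot v_k\to u\in Z\cap\partial B$. Then $u\in Z^0$ and $u\neq z(\Ee)$,
and \eqref{eq:ids} gives $r(u)=\lim r(v_k)=\Ee$. If $t$ were non-zero,
continuity of the first map in \eqref{eq:scaling} would give
$u=t\cdot v\in\Un$, which is false. So $t=0$, and
\[
h_i(u)=\lim t_k^i\,h_i(v_k)=0\qquad(1\leq i\leq n),
\]
since $h_i(v_k)\to h_i(v)$. Thus $u$ satisfies \eqref{eq:wobbly}, and
$\Ee\in\Wo(Z)$.

Conversely, let $\Ee\in\Wo(Z)$, and take $u$ as in \eqref{eq:wobbly}. The
points $k\cdot u\in Z^0$, for $k=1,2,\dots$, lie in $(h\circ\pi)^{-1}(0)$,
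which is compact because $h$ and $\pi$ are proper. A subsequence converges to
some $p\in\hat Z$, and $\hat r(p)=\lim r(k\cdot u)=\Ee$. If $p$ were in $Z^0$,
continuity of the second map in \eqref{eq:scaling} would give, along this
subsequence,
\[
u=\tfrac1k\cdot(k\cdot u)\longrightarrow 0\cdot p=z(\Ee),
\]
contrary to $u\neq z(\Ee)$. So $p\in\Ex$, and $\Ee\in\Sh(Z)$.

For the last assertion, take $Z=\M$, $\M_{nilp}$ and $\M_{st}$, and recall
that $\Wo(\M_{nilp})=\Wo$.
\end{proof}

\begin{remark}
The closedness criteria of \cite{PP} and \cite[\S3]{PN} are now consequences.
For $\Ee$ stable, $V=Z^0\cap r^{-1}(\Ee)$ is closed in $\M^0$. Its closure
$\overline V\subset\M$ is its own resolution, with $\hat r$ constant and
$\Ex=\overline V\setminus V$. By the theorem for $\overline V$, the set $V$ is
closed in $\M$ if and only if $\Ee\notin\Wo(Z)$.
\end{remark}

The next two remarks compare our conventions with those of \cite{PN}.

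\begin{remark}
In \cite{PN}, $\M_{nilp}$ is introduced as the closure $Z'$ of the locus where
the graded residue is regular nilpotent in the Levi algebra
$\mathfrak l=\bigoplus_{x\in D}\mathfrak l_x$. The theorem applies to $Z'$,
and again $\Wo(Z')=\Wo$. Indeed, let $\Ee$ be stable and $D\neq0$. Serre
duality gives
\[
H^1(\SPEnd(\Ee)\otimes K(D))=H^0(\PEnd(\Ee))^*=\CC.
\]
So, by the residue theorem, the graded residue maps the Higgs fields on $\Ee$
onto the hyperplane of $\mathfrak l$ where the traces sum to zero. A linear
surjection is open, and regular nilpotents are dense among nilpotents. Hence
$Z'$ contains every $(\Ee,\varphi)$ with nilpotent residues.
\end{remark}

\begin{remark}\label{rk:total}
The induced blowups of $Z=\M_{nilp},\M_{st}$ are also written in
\cite[\S4]{PN} as fibre products $\hat\M\times_\M Z$, although these can be
larger than the strict transforms. For $\M_{nilp}$ this makes no difference:
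the resulting locus lies between $\Sh_{nilp}$ and $\Sh$, so it equals $\Wo$.
For $\M_{st}$ the induced blowup must be used, as in the introduction of
\cite{PN}. With the whole fibre product the equality can fail, by Example
\ref{ex:total}.
\end{remark}

\section{The non-parabolic case}\label{sec:classical}

Setting $D=0$ in Theorem \ref{thm:main} gives the following. For coprime rank
and degree it is \cite[Theorem 5.11]{PN}.

\begin{corollary}
A stable vector bundle on $X$, of any rank and degree, is wobbly if and only
if it is shaky.
\end{corollary}

Ordinary Higgs bundles also appear when $D\neq0$, the flags are trivial and
$\alpha=0$. Then $\M$ parametrises $K(D)$-twisted pairs, $\M_{st}$ consists of
those without poles, and $\Wo_{st}$ is the usual wobbly locus. This setting
provides the example announced in Remark \ref{rk:total}.

\begin{example}\label{ex:total}
Take $g\geq7$, $\deg D\geq2g$, rank $3$ and degree $3g-7$. Rank and degree are
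coprime, so $\alpha=0$ is generic. We show that for any resolution of $r$ on
$\M$, the set $\hat r(\pi^{-1}(\Un\cap\M_{st}))$ contains a very stable
bundle.

Consider bundles $E$ with a filtration $E_1\subset E_2\subset E$ whose graded
pieces are line bundles $L_1,L_2,L_3$ of degrees $0$, $g-2$, $2g-5$. Put
$A_{ij}=L_iL_j^{-1}K$, so that $A_{12},A_{23},A_{13}$ have degrees
$g$, $g+1$, $3$. Let $\mathfrak b\supset\mathfrak n$ be the sheaves of
endomorphisms that preserve, respectively strictly lower, the filtration.
There is an exact sequence
\begin{equation}\label{eq:n}
0\to A_{13}\to\mathfrak n\otimes K\to A_{12}\oplus A_{23}\to0.
\end{equation}
Up to signs, its connecting map is $(\beta,\gamma)\mapsto\beta e'+\gamma e$,
where $e\in H^1(L_1L_2^{-1})$ and $e'\in H^1(L_2L_3^{-1})$ are the extension
classes of $E_2$ and $E/E_1$. Since $X$ is a curve, every pair $(e,e')$
occurs.

First we find a very stable $E$ of this form. For general $L_i$ we have
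\[
h^0(A_{12})=1,\quad h^0(A_{23})=2,\quad h^0(A_{13})=0,\quad
h^1(A_{13})=g-4\geq3.
\]
For non-zero $\beta$ and $\gamma$, the maps $e'\mapsto\beta e'$ and
$e\mapsto\gamma e$ are onto $H^1(A_{13})$. So the classes $e$ killed by some
$[\gamma]\in\mathbb P^1$ have codimension at least $g-5>0$. Choose $e$ outside
this set, and then $e'$ with $\beta e'$ outside the plane $H^0(A_{23})\,e$.
The connecting map is now injective, whence
\[
H^1(\End(E)/\mathfrak b)=H^0(\mathfrak n\otimes K)^*=0.
\]
The filtration therefore extends to every small deformation of $E$. Very
stable bundles are stable and dense among all bundles
\cite[Proposition 3.5]{L}, so we may replace $E$ by a very stable bundle with
a filtration of the same degrees.

For this $E$, Riemann--Roch still provides non-zero sections $\beta$ of
$A_{12}$ and $\gamma$ of $A_{23}$. As $H^1(A_{13}(D))=0$, twisting
\eqref{eq:n} by $D$ lifts $(\beta,\gamma)$ to some
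$\varphi\in H^0(\mathfrak n\otimes K(D))$. In local frames adapted to the
filtration, conjugation by $\mathrm{diag}(1,t,t^2)$ multiplies the $(i,j)$
entry of a matrix by $t^{i-j}$. Applying it to $t\varphi$ and to the
transition matrices gives the familiar limit (cf.\ \cite{GZ})
\[
v:=\lim_{t\to\infty}(E,t\varphi)=(L_1\oplus L_2\oplus L_3,\ \beta+\gamma).
\]
This pair is stable, since its only non-trivial invariant subbundles, $L_1$
and $L_1\oplus L_2$, have the slopes of $E_1$ and $E_2$. Its field has no
poles and $L_3$ destabilises its bundle, so $v\in\Un\cap\M_{st}$. As $\pi$ is
proper, the points $(E,k\varphi)$, for $k=1,2,\dots$, accumulate in $\hat\M$
at some $p\in\pi^{-1}(v)$. Then $\hat r(p)=E$, although $E\notin\Wo_{st}$.
\end{example}

\end{document}
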